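\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\de}{\partial}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Sharpness of enhanced diffusion for all times and all data]{Enhanced diffusion rates are sharp for all times and all data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
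We prove that the spectral gap of every periodic $C^\alpha$ shear flow, $0<\alpha\leq2$, is at most of order $\kappa^{\alpha/(\alpha+2)}$, where $\kappa$ is the diffusivity. Moreover, no fixed nonzero datum decays at a higher order, apart from at most a sequence of diffusivities tending to zero. The same holds, with the corresponding rates, for shear flows with critical points of any finite order and for power-law circular flows. The proof continues the eigenvalues analytically to imaginary P\'eclet numbers, where the problem is self-adjoint.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=\T^2$, with $\T=\R/2\pi\mathbb Z$, or $\Omega=\R^2$. A passive scalar with diffusivity $\kappa\in(0,1]$ in a steady divergence-free field $\boldsymbol u$ solves
\begin{equation}\label{eq:AD}
\de_t\rho+\boldsymbol u\cdot\nabla\rho=\kappa\Delta\rho,\qquad \rho(0)=\rho_0 .
\end{equation}
We write $\|\cdot\|$ for the $L^2$ norm and $H\subset L^2(\Omega)$ for the space of functions with zero average on almost every streamline. The flow enhances diffusion at rate $\xi(\kappa)\gg\kappa$ if
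\begin{equation}\label{eq:enh}
\|\rho(t)\|\leq C\e^{-c\,\xi(\kappa)t}\|\rho_0\|,\qquad \forall t\geq0,\ \rho_0\in H,
\end{equation}
with $C,c>0$ independent of $\kappa$.

Coti Zelati and Drivas \cite[Theorem 4]{CZD} showed that the known rates for shear and circular flows cannot be increased in \eqref{eq:enh}. For each $\kappa$ they construct a datum, concentrated in a thin layer, which keeps most of its energy up to a time of order $1/\xi(\kappa)$. Results of the same type are now available for Besov shear flows \cite{GG} and for Hamiltonian flows \cite{BCM}.

Such results limit the time at which decay begins. They do not limit the rate of decay afterwards, and they do not exclude a better rate in \eqref{eq:enh} with a $\kappa$-dependent $C$. The two questions are different. The Couette flow on $\T\times\R$ has optimal rate $\kappa^{1/3}$ in the sense of \cite{CZD}, yet all its solutions in $H$ satisfy $\|\rho(t)\|\leq\e^{-\kappa t^3/12}\|\rho_0\|$. We study two stronger forms of sharpness.

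\begin{definition}\label{def:sharp}
A rate $\xi$ is \emph{sharp for all times} if there is $C_0$ such that, for every $\kappa\in(0,1]$, some nonzero $\rho_0\in H$ satisfies
\begin{equation}\label{eq:alltimes}
\|\rho(t)\|\geq \e^{-C_0\xi(\kappa)t}\|\rho_0\|,\qquad\forall t\geq0 .
\end{equation}
It is \emph{sharp for all data} if for every nonzero $\rho_0\in H$ there are a constant $C$ and a set $\mathcal K\subset(0,1]$, either finite or a sequence tending to $0$, such that
\begin{equation}\label{eq:alldata}
\inf_{t\geq0}\ \e^{C\xi(\kappa)t}\|\rho(t)\|>0,\qquad\forall\kappa\in(0,1]\setminus\mathcal K .
\end{equation}
\end{definition}

\subsection{Shear flows}
Let $\Omega=\T^2$ and $\boldsymbol u=(u(y),0)$. As in \cite{CZD} we allow partial diffusion, and consider
\begin{equation}\label{eq:shear}
\de_t\rho+u\,\de_x\rho=\kappa(\delta\,\de_{xx}+\de_{yy})\rho,\qquad\delta\in\{0,1\}.
\end{equation}
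Here $H$ consists of the functions with zero mean in $x$. Exponential lower bounds for arbitrary smooth data were obtained by Huang and Xu \cite{HX} and by An and Xu \cite{AX}. The bound in \cite{AX} allows bounded time-dependent shears, and its exponent is $O(1/\kappa)$.

\medskip
\noindent\textbf{Regular shear flows with critical points.}
We say that $u\in C^{n+1}(\T)$ has \emph{type} $n\geq2$ if $n$ is the least integer for which $u',\dots,u^{(n)}$ have no common zero. Then \eqref{eq:enh} holds with $\xi=\kappa^{n/(n+2)}$. This was proved in \cite{BCZ} up to a logarithm, which was later removed \cite{Wei,ABN,CZG}. The asymptotics of the slowest eigenvalues are also known. See Albritton and Beekie \cite{AB} for $n=2$, and Arnaiz, Bony and Michel \cite{ABM}, with the references there, for $C^1$ profiles that are asymptotically homogeneous at each critical point. These works give \eqref{eq:alltimes} for flows of type $n$. They also give the decay rate of data outside a subspace that depends on $\kappa$, but they do not decide whether an arbitrary fixed datum lies in that subspace.

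\medskip
\noindent\textbf{H\"older shear flows.}
For the Weierstrass profile $u(y)=\sum_{l\geq1}3^{-\alpha l}\sin(3^ly)$, $0<\alpha<1$, Wei \cite{Wei} proved \eqref{eq:enh} with $\xi=\kappa^{\alpha/(\alpha+2)}$. The local models of \cite{AB,ABM} are not available for rough profiles, and we know of no earlier matching bound on the spectral gap. For any continuous $u$, set
\begin{equation}\label{eq:xi}
\omega(\ell)=\sup_{y\in\T,\ |h|\leq\ell}|u(y+h)-2u(y)+u(y-h)|,\qquad
\xi_u(\kappa)=\inf_{0<\ell\leq1}\Big(\frac{\kappa}{\ell^2}+\omega(\ell)\Big).
\end{equation}
If $u\in C^\alpha(\T)$ with $0<\alpha\leq2$, then $\omega(\ell)\lesssim\ell^\alpha$ and $\xi_u(\kappa)\lesssim\kappa^{\alpha/(\alpha+2)}$. For $\alpha=1$ or $2$ it is enough that $u$ or $u'$, respectively, be Lipschitz.

\subsection{Circular flows}
On $\Omega=\R^2$ we consider the rotation with angular velocity $r^q$, $q\geq1$. In polar coordinates \eqref{eq:AD} becomes
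\begin{equation}\label{eq:circ}
\de_t\rho+r^q\de_\theta\rho=\kappa\Delta\rho,
\end{equation}
and $H$ consists of the functions with zero mean in $\theta$. Coti Zelati and Dolce \cite{CZDo} proved \eqref{eq:enh} with $\xi=\kappa^{q/(q+2)}$ up to a logarithm, which can be removed by scaling.

\subsection{The main result}
In all three settings of \cite{CZD}, the rates are sharp in both senses of Definition \ref{def:sharp}.

\begin{theorem}\label{thm:main}
The following rates are sharp for all times and sharp for all data.
\begin{enumerate}
\item[1.] The rate $\kappa^{\frac n{n+2}}$, for every shear flow of type $n\geq2$ on $\T^2$.
\item[2.] The rate $\xi_u(\kappa)$, for every continuous shear flow on $\T^2$, with an absolute constant $C_0$ in \eqref{eq:alltimes}. In particular, if $u\in C^\alpha(\T)$ and $0<\alpha\leq2$, then \eqref{eq:alltimes} and \eqref{eq:alldata} hold with $\xi=\kappa^{\frac\alpha{\alpha+2}}$.
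\item[3.] The rate $\kappa^{\frac q{q+2}}$, for the circular flow \eqref{eq:circ}.
\end{enumerate}
\end{theorem}

The new assertions are part 2 and the sharpness for all data in parts 1 and 3. For flows of type $n$, Weierstrass flows and circular flows, Theorem \ref{thm:main} and \eqref{eq:enh} identify the order of the decay rate of every solution: if $0\neq\rho_0\in H$ and $\kappa\notin\mathcal K$ is small, then
\[
c\,\xi(\kappa)\leq\liminf_{t\to\infty}\frac{-\log\|\rho(t)\|}{t}\leq\limsup_{t\to\infty}\frac{-\log\|\rho(t)\|}{t}\leq C\xi(\kappa).
\]
This includes data supported away from all critical points. The theorem also shows that if a single nonzero datum satisfies $\|\rho(t)\|\leq C_\kappa\e^{-r(\kappa)t}$, with $r$ continuous and arbitrary constants $C_\kappa$, then $r\lesssim\xi$.

\begin{remark}
The set $\mathcal K$ can be infinite, see Remark \ref{rem:exc}. The Couette flow shows that $\T^2$ cannot be replaced by $\T\times\R$ without further hypotheses. The constants $C_0$ and $C$ in our proof are not explicit, and we do not estimate the infimum in \eqref{eq:alldata}, which depends on $\kappa$.
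\end{remark}

\noindent\textbf{Idea of the proof.}
A Fourier mode of \eqref{eq:shear} is governed by $L_\tau=-\de_{yy}+\tau u$ with $\tau$ large and imaginary. As $\tau$ varies in $\CC$, the eigenvalues form a Riemann surface. Up to a discrete set, those on which a given datum has nonzero projection fill a union of its components. For real $\tau$ the operator is self-adjoint, and these eigenvalues can be counted.

For rough flows we return to imaginary $\tau$ through a trace formula with a positive remainder. If there were no slow eigenvalue, this formula would show that a rescaled heat trace, divided by $1+t^2$, is in the limit the Laplace transform of a positive measure. By Weyl's law the heat trace behaves like $t^{-1/2}$, and $t^{-1/2}/(1+t^2)$ is not such a transform. For degenerate critical points we use instead a partial trace of the resolvent, whose poles in $\tau$ are real.

\medskip
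\noindent\textbf{Outline of the paper.}
In \S\ref{sec:fam} we reduce the theorem for shear flows to a bound on eigenvalues, and prove the trace formula. The three parts of Theorem \ref{thm:main} are proved in the three subsections of \S\ref{sec:proof}.

\section{Spectral families and decay rates}\label{sec:fam}

Let $u$ be real and continuous on $\T$. On $L^2(\T;\CC)$ set $A=-\de_{yy}$ and $L_\tau=A+\tau u$, $\tau\in\CC$. The $k$-th Fourier coefficient in $x$ of a solution of \eqref{eq:shear} evolves by $\exp(-\kappa t(L_{ik/\kappa}+\delta k^2))$.

\subsection{Spectral families}\label{sub:fam}
The continuation of eigenvalues in a coupling constant is classical, see \cite{Simon,EG}. Let $\Gamma$ be the set of $(\tau,\lambda)\in\CC^2$ such that $\lambda$ is an eigenvalue of $L_\tau$, and let $P(\tau,\lambda)$ be the Riesz projection. We use the following facts \cite[II.1, VII.1, VII.3]{Kato}. Near each of its points $(\tau_*,\lambda_*)$, the set $\Gamma$ consists of finitely many branches $\lambda(\tau)$, given by Puiseux series in $\tau-\tau_*$ and distinct for $\tau\neq\tau_*$. Along each branch, for $\tau\neq\tau_*$, the projection has constant rank and is given by a Puiseux series with finitely many negative powers. If $\tau_*$ is real, each branch is holomorphic, and $\lambda'(\tau_*)=\langle u\phi,\phi\rangle$ for a normalized eigenfunction $\phi$.

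The points where several branches meet do not accumulate in $\CC^2$. Removing them leaves a Riemann surface $\Gamma_0$, possibly disconnected, on which $P$ is holomorphic.

\begin{definition}
Let $\Gamma'$ be a nonempty union of components of $\Gamma_0$. The associated \emph{spectral family} assigns to $\tau$ the list $\Sigma(\tau)$ of all $\lambda$ with $(\tau,\lambda)\in\Gamma'$, repeated according to algebraic multiplicity. A point of $\Gamma\setminus\Gamma_0$ is listed with the total multiplicity of the branches of $\Gamma'$ that converge to it. We let $m_j\in\{0,1,2\}$ be the multiplicity of $j^2$ in $\Sigma(0)$, and call $\nu(s)=\sum_{0\leq j\leq s}m_j$ the \emph{counting function} of $\Sigma$.
\end{definition}

The whole spectrum is a spectral family, with $\nu(s)=2\lfloor s\rfloor+1$. The elements of any family vary continuously with $\tau$. The sum of a holomorphic function over the elements inside a contour that avoids the spectrum is holomorphic in $\tau$, since its isolated singularities are removable.

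The spectrum of $L_\tau$ lies within $|\tau|\|u\|_\infty$ of that of $A$. By continuity along $[0,\tau]$, for every integer $j>|\tau|\|u\|_\infty$ the circle $|\lambda|=j^2+j$ encloses exactly $\nu(j)$ elements of $\Sigma(\tau)$. Hence $\nu\not\equiv0$, and $\min\Re\Sigma(\tau)$ is locally bounded. For the same reason, the tails of the sums of $\e^{-t\lambda}$ and $(\lambda+\zeta)^{-1}$ over $\Sigma(\tau)$, with $t,\zeta>0$, converge locally uniformly in $\tau$.

For real $\tau$, the oscillation theorem for Hill's equation \cite[Theorem 2.1]{MW} orders the eigenvalues as
\[
E_1<E_2\leq E_3<E_4\leq E_5<\cdots .
\]
We call $E_1$ group $0$, and $\{E_{2j},E_{2j+1}\}$ group $j$. Group $j$ lies within $|\tau|\|u\|_\infty$ of $j^2$. Different groups never meet, so exactly $m_j$ elements of $\Sigma(\tau)$ belong to group $j$. If $N(E,\tau)$ counts all the eigenvalues $\leq E$, and $N_\Sigma(E,\tau)$ counts those in $\Sigma(\tau)$, then
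\begin{equation}\label{eq:count}
\nu\big((N-1)/2\big)\leq N_\Sigma\leq\nu(N/2).
\end{equation}

For nonreal $\tau$, we write each eigenvalue uniquely as $\lambda=a+\tau b$ with $a,b\in\R$. Triangularizing $L_\tau$ on its generalized eigenspaces gives an orthonormal system $(e_\lambda)$ with $\langle L_\tau e_\lambda,e_\lambda\rangle=\lambda$. Thus
\begin{equation}\label{eq:schur}
a=\|e_\lambda'\|^2\geq0,\qquad b=\langle ue_\lambda,e_\lambda\rangle\in[\min u,\max u],\qquad
\sum_{\lambda}\frac1{a+\zeta}\leq\tr(A+\zeta)^{-1}<\infty
\end{equation}
for $\zeta>0$, the last bound by Jensen's inequality.

\subsection{Visible eigenvalues constrain the decay}
For $0\neq f\in L^2(\T)$, let $\Sigma_f$ be the family formed by the components of $\Gamma_0$ on which $Pf\not\equiv0$. Such components exist, because for real $\tau$ the eigenfunctions are complete.

\begin{lemma}\label{lem:crit}
Let $\xi$ be nondecreasing, with $\xi(\kappa)\geq\kappa$. Assume that for every $f\neq0$ there is $C_f$ such that
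\begin{equation}\label{eq:goal}
\min\Re\Sigma_f(i\sigma)\leq C_f\,\sigma\,\xi(1/\sigma),\qquad\forall\sigma\geq1 .
\end{equation}
Then $\xi$ is sharp for all times and for all data. If the whole spectrum satisfies \eqref{eq:goal} with a constant $C_*$, one can take $C_0=C_*+1$.
\end{lemma}

\begin{proof}
Any $C_f$ can serve as $C_*$. If $L_{i/\kappa}\phi=\lambda\phi$ and $\rho_0=\Re(\e^{ix}\phi)$, then $\|\rho(t)\|=\e^{-\kappa(\Re\lambda+\delta)t}\|\rho_0\|$. This gives \eqref{eq:alltimes}.

Next suppose that $Pf\neq0$, where $P=P(\tau,\lambda)$. Let $l$ be the largest integer with $f_l=(L_\tau-\lambda)^lPf\neq0$. The bounded operator $(L_\tau-\lambda)^lP$ maps $\e^{-tL_\tau}f$ to $\e^{-t\lambda}f_l$. Hence
\begin{equation}\label{eq:visible}
P(\tau,\lambda)f\neq0\quad\Longrightarrow\quad\inf_{t\geq0}\ \e^{t\Re\lambda}\|\e^{-tL_\tau}f\|>0 .
\end{equation}
A nonzero real $\rho_0\in H$ has a nonzero Fourier coefficient $f$ of some index $k\geq1$. For each $\kappa$, \eqref{eq:goal} provides $\lambda_\kappa\in\Sigma_f(ik/\kappa)$ with $\kappa\Re\lambda_\kappa\leq C_fk\,\xi(\kappa)$. Let $X$ be the union of $\Gamma\setminus\Gamma_0$ with the zeros of $Pf$ on the components defining $\Sigma_f$. By the Puiseux expansions, $X$ has no accumulation point in $\CC^2$. Set $\mathcal K=\{\kappa:(ik/\kappa,\lambda_\kappa)\in X\}$. The points $(ik/\kappa,\lambda_\kappa)$ stay bounded when $\kappa$ stays away from $0$, so $\mathcal K$ can accumulate only at $0$. Now \eqref{eq:visible} gives \eqref{eq:alldata} with $C=C_fk+k^2$.
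\end{proof}

\subsection{A trace formula}
The next identity compares real and nonreal couplings. It is in the spirit of Stahl's proof of the Bessis--Moussa--Villani conjecture \cite{Stahl}, which works on the Riemann surface of a matrix pencil, and of Hein\"avaara's tracial joint spectral measures \cite{Hei}. For the whole spectrum of a matrix pencil, an identity of this form with the real base point $\tau_1=0$ appears in \cite{DLV}. We need a nonreal base point and an arbitrary spectral family.

\begin{lemma}\label{lem:trace}
Let $\Sigma$ be a spectral family and $\tau_1\notin\R$. There is a positive Borel measure $\mu$ on $[0,\infty)\times[\min u,\max u]$ such that
\begin{equation}\label{eq:trace}
\sum_{E\in\Sigma(\tau_0)}\varphi(E)=\sum_{a+\tau_1b\in\Sigma(\tau_1)}\varphi(a+\tau_0b)+|\tau_1-\tau_0|^2\int\varphi''(a+\tau_0b)\,\dd\mu(a,b)
\end{equation}
for all $\tau_0\in\R$ and all convex $\varphi\in C^2(\R)$ vanishing near $+\infty$. The identity also holds for $\varphi(E)=\e^{-tE}$, $t>0$.
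\end{lemma}

\begin{proof}
Replacing $(u,\tau)$ by $(-u,-\tau)$ if needed, assume $\Im\tau_1>0$. For $\Im\tau>0$ and $\lambda=a+\tau b\in\Sigma(\tau)$, put
\[
X=a+\tau_0b=\lambda-(\tau-\tau_0)b,\qquad \Psi(\tau)=\sum_{\lambda\in\Sigma(\tau)}\varphi(X),\qquad p(\tau)=\frac{\Im\tau}{|\tau-\tau_0|^2}.
\]
By \eqref{eq:schur}, the nonzero terms of $\Psi$ are uniformly bounded in size and number, and they come from locally bounded eigenvalues. Hence $\Psi$ is bounded and continuous. As $\tau\to\tau_0$ we have $X-\lambda\to0$, so $\Psi(\tau)$ tends to the left side $\Psi_0$ of \eqref{eq:trace}.

On a holomorphic branch $\lambda(\tau)$, both $p=-\Im\frac1{\tau-\tau_0}$ and $pX=-\Im\frac{\lambda}{\tau-\tau_0}$ are harmonic. Therefore $\Delta(p\,\varphi(X))=p\,\varphi''(X)|\nabla X|^2$. Moreover,
\[
p|\nabla X|=|\nabla(pX)-X\nabla p|=\Big|\frac{\lambda'}{\tau-\tau_0}-\frac{\lambda-X}{(\tau-\tau_0)^2}\Big|=\frac{|\lambda'-b|}{|\tau-\tau_0|}.
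\]
So, outside a discrete set, $U=p\,(\Psi-\Psi_0)$ satisfies
\begin{equation}\label{eq:lap}
\Delta U=\sum_{\lambda\in\Sigma(\tau)}\varphi''(a+\tau_0b)\frac{|\lambda'-b|^2}{\Im\tau}\geq0 .
\end{equation}
Since $U$ is continuous, it is subharmonic in the half-plane, and the discrete set carries no Riesz mass.

In the variable $w=1/(\tau_0-\tau)$ we have $p=\Im w$. Thus $U$ vanishes on the real axis and is $o(|w|)$ at infinity, and the Phragm\'en--Lindel\"of principle gives $U\leq0$. The least harmonic majorant of $U$ lies between $U$ and $0$, so it vanishes by the same principle. The Riesz decomposition now gives
\[
p(\tau_1)\big(\Psi_0-\Psi(\tau_1)\big)=\frac1{2\pi}\int_{\Im\tau>0}\log\Big|\frac{\tau-\bar\tau_1}{\tau-\tau_1}\Big|\,\Delta U\,\dd^2\tau .
\]
By \eqref{eq:lap}, this is \eqref{eq:trace} for the measure
\[
\int F\,\dd\mu=\frac1{2\pi\Im\tau_1}\int_{\Im\tau>0}\log\Big|\frac{\tau-\bar\tau_1}{\tau-\tau_1}\Big|\sum_{\lambda\in\Sigma(\tau)}F(a,b)\frac{|\lambda'-b|^2}{\Im\tau}\,\dd^2\tau,
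\]
which depends on neither $\tau_0$ nor $\varphi$. For the exponential, apply the identity to $\int_E^\infty(s-E)\chi_l(s)\varphi''(s)\dd s$, with continuous cutoffs $0\leq\chi_l\uparrow1$, and use monotone convergence.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: sharpness for all times and all data}\label{sec:proof}

\subsection{Regular shear flows with critical points}
Here we assume $n\geq3$. The case $n=2$ is contained in part 2, which is proved in \S\ref{sub:holder}. Let $y_0$ be a common zero of $u',\dots,u^{(n-1)}$. After a change of variable $x\mapsto\pm(x-ct)$, we may assume that $u(y_0)=0$ and that $u<0$ on one side of $y_0$. Fix $f$ with $\|f\|=1$, let $\nu$ be the counting function of $\Sigma=\Sigma_f$, and set
\[
R=\sigma^{\frac2{n+2}},\qquad\text{so that}\qquad (R/\sigma)^{1/n}=R^{-1/2}.
\]
By Lemma \ref{lem:crit} and the local boundedness of $\min\Re\Sigma$, it suffices to prove $\min\Re\Sigma(i\sigma)\lesssim R$ for large $\sigma$. Constants may depend on $u$ and $f$. We begin with two lemmas on real couplings. The first uses a positive commutator, in the manner of \cite{Putnam}.

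\begin{lemma}\label{lem:dens}
There is $c_1>0$ such that $\nu(s)\geq c_1s$ for all large $s$.
\end{lemma}

\begin{proof}
Let $g$ be real, smooth and compactly supported in an open interval where $u'\neq0$. Let $\mathsf S$ be the principal value operator with kernel
\[
\frac{g(y)g(z)}{u(y)-u(z)}=\frac{k(y,z)}{y-z},\qquad k\in C^2_c .
\]
The commutator $[\de_y,\mathsf S]$ has kernel $(\de_yk+\de_zk)/(y-z)$. Both operators are bounded on $L^2$, by comparison with the Hilbert transform. Also, $\mathsf S$ is antisymmetric and $[u,\mathsf S]=\langle\cdot,g\rangle g$. Let $\phi$ be a real normalized eigenfunction of $L_\tau$, with $\tau\geq1$ and eigenvalue $E\leq C_1\tau$. Testing its equation with $\mathsf S\phi$ gives
\[
\frac\tau2\langle g,\phi\rangle^2=-\langle\phi',[\de_y,\mathsf S]\phi\rangle\lesssim\|\phi'\|\lesssim\tau^{1/2}.
\]
Thus $|\langle g,\phi\rangle|^2\leq C(g,C_1)\tau^{-1/2}$. This bound extends to finite complex combinations of such functions $g$, and these are dense in $L^2$.

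Fix such a combination with $\|f-g\|\leq1/4$, and then $C_1$ with $\|L_\tau g\|\leq C_1\tau/4$ for $\tau\geq1$. For all but countably many $\tau\geq1$, no point of $\Gamma\setminus\Gamma_0$ lies over $\tau$, so $f$ belongs to the closed span of the eigenspaces of $\Sigma(\tau)$. The projection of $g$ on this span has norm at least $3/4$, and its part with $E>C_1\tau$ has norm at most $1/4$. Therefore $N_\Sigma(C_1\tau,\tau)\gtrsim\tau^{1/2}$. These eigenvalues lie in groups with $j^2\leq(C_1+\|u\|_\infty)\tau$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:window}
There are $K,M>1$ such that, for large $\sigma$, the number $\Xi(\tau)$ of elements of $\Sigma(\tau)$ in $(-MR,0)$ satisfies
\[
\int_\sigma^{K\sigma}\Xi(\tau)\frac{\dd\tau}\tau\gtrsim1 .
\]
\end{lemma}

\begin{proof}
Let $N_-(\tau)$ be the number of negative eigenvalues of $L_\tau$, and $c_0=\frac1\pi\int(-u)_+^{1/2}\dd y>0$. We first show that, for some integer $B$,
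\begin{equation}\label{eq:LG}
|N_-(\tau)-c_0\sqrt\tau|\leq B\qquad\text{for large }\tau .
\end{equation}
The function $u$ has finitely many zeros. At a small distance $d$ from a zero of order $k\leq n$ we have $|u|\sim d^k$, $|u'|\lesssim d^{k-1}$ and $|u''|\lesssim d^{k-2}$. Impose Dirichlet conditions at distance $\tau^{-1/(k+2)}$ on both sides of each zero. This changes $N_-$ by $O(1)$. The short intervals around the zeros contribute $O(1)$ to both terms in \eqref{eq:LG}, and the intervals where $u>0$ contribute nothing.

On an interval where $v=-u>0$, Sturm's theorem reduces the count to that of the zeros of a solution of $\phi''+\tau v\phi=0$. The Liouville substitution $s=\int\sqrt v\,\dd y$, $\Phi=v^{1/4}\phi$ gives $\Phi_{ss}+(\tau+V_0)\Phi=0$, where
\[
\int|V_0|\,\dd s=\int v^{-1/4}|(v^{-1/4})''|\,\dd y\lesssim\sqrt\tau,
\]
because the last integrand is $O(d^{-2-k/2})$. The Pr\"ufer angle solves $\vartheta_s=\sqrt\tau+\tau^{-1/2}V_0\sin^2\vartheta$, so it increases by $\sqrt\tau\int\sqrt v\,\dd y+O(1)$. This proves \eqref{eq:LG}.

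By Lemma \ref{lem:dens} and $\nu(s)\leq2s+1$, we can fix $K$ so that, for large $\sigma$,
\begin{equation}\label{eq:manyj}
\sum_{c_0\sqrt\sigma/2<j\leq c_0\sqrt{K\sigma}/4}m_j\geq\sqrt\sigma .
\end{equation}
Let $\tau\in[\sigma,K\sigma]$, with $\sigma$ large in terms of $M$. Near $y_0$ there is an interval of length at least $c(M/K)^{1/n}R^{-1/2}$ on which $|\tau u+MR/2|\leq MR/4$. It supports a $(2B+2)$-dimensional space of smooth functions with $\|\psi''\|\leq C(K/M)^{2/n}R\|\psi\|$. Here $c$ and $C$ do not depend on $M$. For $M$ large, the nonzero functions in this space satisfy $\|(L_\tau+MR/2)\psi\|<\frac12MR\|\psi\|$. Hence $L_\tau$ has at least $2B+2$ eigenvalues in $(-MR,0)$.

It follows that $E_l(\tau)\in(-MR,0)$ whenever $N_--2B-2<l\leq N_-$. By \eqref{eq:LG}, all of group $j$ lies in this window when
\[
2j+B+1\leq c_0\sqrt\tau<2j+B+2 .
\]
For each $j$ in \eqref{eq:manyj}, these $\tau$ form a subinterval of $[\sigma,K\sigma]$ of length $\gtrsim\sqrt\sigma$. Summing over $j$ gives $\int_\sigma^{K\sigma}\Xi\,\dd\tau\gtrsim\sigma$.
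\end{proof}

We now estimate from both sides the partial trace
\[
T(\tau,\zeta)=\sum_{\lambda\in\Sigma(\tau)}\frac1{\lambda+\zeta},\qquad\zeta>0 .
\]

\noindent\textbf{Lower bound on the partial trace.}
Fix $\zeta$. For nonreal $\tau$ we have $|a+\zeta+\tau b|\geq(a+\zeta)|\Im\tau|/|\tau|$, so \eqref{eq:schur} gives $|T|\leq C_\zeta|\tau|/|\Im\tau|$. Thus $T$ is meromorphic in $\tau$, with real poles. A pole $\tau_*$ arises when a branch $E(\tau)$ of $\Sigma$ takes the value $-\zeta$. For the corresponding normalized eigenfunction, $-\tau_*E'(\tau_*)=\|\phi'\|^2+\zeta>0$. Up to a holomorphic term, this branch contributes
\[
\frac{c_*}{1-\tau/\tau_*},\qquad c_*=\frac1{|\tau_*E'(\tau_*)|}=\frac1{\|\phi'\|^2+\zeta}.
\]
The unit vector $e_*=\sqrt{c_*}(A+\zeta)^{1/2}\phi$ is an eigenvector of the self-adjoint operator $(A+\zeta)^{-1/2}u(A+\zeta)^{-1/2}$ with eigenvalue $-1/\tau_*$, and $c_*=\langle(A+\zeta)^{-1}e_*,e_*\rangle$. At most two branches share the same $\tau_*$, so $\sum c_*\leq2\tr(A+\zeta)^{-1}$.

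Consequently $T-\sum c_*/(1-\tau/\tau_*)$ is entire and $O(|\tau|/|\Im\tau|)$. Since $\log|\sin\vartheta|$ is integrable, its Nevanlinna characteristic is bounded, and it is constant. The real part of the constant equals $\lim_{\sigma\to\infty}\Re T(i\sigma,\zeta)\geq0$. Hence
\[
\Re T(i\sigma,\zeta)\geq\sum\frac{c_*}{1+\sigma^2/\tau_*^2}\geq\frac12\sum_{\sigma\leq\tau_*\leq K\sigma}\frac1{\tau_*|E'(\tau_*)|}.
\]
We integrate in $\zeta$, substitute $\zeta=-E(\tau)$ on each branch, and apply Lemma \ref{lem:window}:
\begin{equation}\label{eq:lower}
\int_0^{MR}\Re T(i\sigma,\zeta)\,\dd\zeta\geq\frac12\int_\sigma^{K\sigma}\Xi(\tau)\frac{\dd\tau}\tau\gtrsim1 .
\end{equation}

\noindent\textbf{Upper bound on the partial trace.}
We claim that
\begin{equation}\label{eq:fulltrace}
|\tr(L_{i\sigma}+\zeta)^{-1}|\lesssim\zeta^{-1/2}(\zeta/\sigma)^{1/n},\qquad\forall\zeta\geq R .
\end{equation}
The resolvent is of trace class and has a continuous kernel $G$, so its trace is $\int G(y,y)\dd y$. Fix $y$, and put $\psi=G(\cdot,y)$ and $V=\zeta+i\sigma u$. Testing the equation for $\psi$ with $\bar\psi$ gives $\|\psi'\|^2+\zeta\|\psi\|^2\leq|\psi(y)|$. The Sobolev inequality then gives $|\psi(y)|\lesssim\zeta^{-1/2}$.

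Suppose in addition that $\sigma|u|\geq\ell^{-2}$ on $[y-\ell,y+\ell]$. Let $\chi$ be the tent function of height one on this interval. There $V$ stays in one quadrant, so $\sqrt2\,|\int V\chi|\geq\int|V|\chi\geq1/\ell$. Testing with $\chi$ gives
\[
\psi(y)\int V\chi=1-\int\psi'\chi'-\int V\chi\,(\psi-\psi(y)).
\]
Since $|\psi-\psi(y)|\leq\sqrt\ell\,\|\psi'\|$ on the interval, we get $|\psi(y)|\lesssim\ell+\sqrt{\ell|\psi(y)|}$. Thus $|\psi(y)|\lesssim\ell$.

Let $d$ be the distance from $y$ to the zeros of $u$, so that $|u(y)|\gtrsim d^n$. If $d\geq C(\zeta/\sigma)^{1/n}$ with $C$ large, we can take $\ell\sim(\sigma d^n)^{-1/2}$ with $\ell\leq d/4$. Hence $|G(y,y)|\lesssim\min\{\zeta^{-1/2},(\sigma d^n)^{-1/2}\}$ for all $y$. As $n>2$, integration gives \eqref{eq:fulltrace}.

Write $\min\Re\Sigma(i\sigma)=\Lambda R$, and suppose that $\Lambda\geq M$. For $\lambda\in\Sigma(i\sigma)$ and $0<\zeta\leq\Lambda R$ we have $\Re(\lambda+\zeta)^{-1}\leq4\Re(\lambda+\Lambda R)^{-1}$. All eigenvalues of $L_{i\sigma}$ have nonnegative real part, so Lidskii's theorem and \eqref{eq:fulltrace} give
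\[
\Re T(i\sigma,\zeta)\leq4\Re\tr(L_{i\sigma}+\Lambda R)^{-1}\lesssim\Lambda^{\frac1n-\frac12}R^{-1}.
\]
Comparing with \eqref{eq:lower}, we find $1\lesssim M\Lambda^{\frac1n-\frac12}$. So $\Lambda$ is bounded, which proves part 1 for $n\geq3$.

\subsection{H\"older and continuous shear flows}\label{sub:holder}
For real $E$ and $\tau$, set
\[
W(E,\tau)=\frac1{2\pi}\int_\T(E-\tau u)_+^{1/2}\,\dd y .
\]
We need Weyl's law with errors that are uniform in the energy. It follows from the coherent state inequalities of Berezin and Lieb \cite{Ber,Lieb}.

\begin{lemma}\label{lem:weyl}
Let $\ell\in(0,1]$, $\eps\in(0,1)$, $\tau\in\R$ and $\beta\geq4\eps^{-1}(3\ell^{-2}+|\tau|\omega(\ell))$. Then, for all real $E$,
\[
(1-\eps)W(E-\beta,\tau)\leq\tfrac12N(E,\tau)\leq(1+\eps)W(E+\beta,\tau).
\]
\end{lemma}

\begin{proof}
Put $\eta=3\ell^{-2}+|\tau|\omega(\ell)$. Let $\chi(y)=\ell^{-1/2}\cos(\pi y/2\ell)$ for $|y|\leq\ell$, and $\chi=0$ elsewhere. Then $\|\chi\|=1$, $\|\chi'\|^2\leq3\ell^{-2}$ and $|u*\chi^2-u|\leq\omega(\ell)$. For $(z,v)\in\T\times\R$ let $\psi_{z,v}(y)=\chi(y-z)\e^{iv(y-z)}$. Given an orthonormal eigenbasis $(\phi_l)$ of $L_\tau$, the functions $\varrho_l=\frac1{2\pi}|\langle\phi_l,\psi_{z,v}\rangle|^2$ are probability densities on $\T\times\R$, with sum $1/2\pi$. Direct computation gives
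\begin{align*}
2\pi\sum_lE_l\varrho_l(z,v)&=v^2+\|\chi'\|^2+\tau(u*\chi^2)(z)\leq v^2+\tau u(z)+\eta,\\
\iint(v^2+\tau u(z))\varrho_l\,\dd z\,\dd v&=\|\phi_l'\|^2+\|\chi'\|^2+\tau\langle(u*\chi^2)\phi_l,\phi_l\rangle\leq E_l+\eta .
\end{align*}
Let $I(E)=\sum_l(E-E_l)_+$ and $I_0(E)=\frac1{2\pi}\iint(E-v^2-\tau u(z))_+\dd z\,\dd v$. By Jensen's inequality, $I_0(E-\eta)\leq I(E)\leq I_0(E+\eta)$. The derivatives $I'=N$ and $I_0'=2W$ are nondecreasing. With $h=\beta/2$, it follows that
\begin{align*}
hN(E,\tau)&\leq I(E+h)-I(E)\leq2(h+2\eta)W(E+h+\eta,\tau),\\
hN(E,\tau)&\geq I(E)-I(E-h)\geq2(h-2\eta)W(E-h,\tau).
\end{align*}
Since $2\eta\leq\eps h$, this proves the lemma.
\end{proof}

\noindent\textbf{Existence of slow eigenvalues.}
The next lemma is the central step. It applies to any family whose counting function is regularly varying of index one.

\begin{lemma}\label{lem:gap}
Let $\Sigma$ be a spectral family whose counting function satisfies
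\begin{equation}\label{eq:RV}
\lim_{J\to\infty}\frac{\nu(sJ)}{\nu(J)}=s,\qquad\forall s>0 .
\end{equation}
There is a constant $C$, depending only on the function $\nu$, such that
\[
\min\Re\Sigma(i\sigma)\leq C\big(\ell^{-2}+\sigma\omega(\ell)\big),\qquad\forall\sigma>0,\ \ell\in(0,1].
\]
\end{lemma}

\begin{proof}
Write $\gamma=\min\Re\Sigma(i\sigma)$ and $\eta=\ell^{-2}+\sigma\omega(\ell)$. If the lemma fails, there is a sequence of $(u,\Sigma,\sigma,\ell)$, with $\nu$ fixed, along which $\gamma/\eta\to\infty$. All limits below are taken along this sequence. Set $R=\sqrt{\gamma\eta}$, so that $\eta\ll R\ll\gamma$. Adding a constant to $u$, assume $\min u=0$.

For $t>0$, apply Lemma \ref{lem:trace} with $\tau_1=i\sigma$, $\tau_0=\sigma/t$ and $\varphi(E)=\e^{-tE/R}$. This gives
\begin{equation}\label{eq:Z}
Z(t):=\sum_{E\in\Sigma(\sigma/t)}\e^{-tE/R}=Y(t)+(1+t^2)F(t),
\end{equation}
where
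\[
Y(t)=\sum_{a+i\sigma b\in\Sigma(i\sigma)}\e^{-(ta+\sigma b)/R},\qquad F(t)=\frac{\sigma^2}{R^2}\int\e^{-(ta+\sigma b)/R}\,\dd\mu .
\]
Thus $F$ is the Laplace transform of a positive measure on $[0,\infty)$. Every term of $Y$ has $a\geq\gamma$, so
\begin{equation}\label{eq:Y}
Y(t)\leq\e^{-t\gamma/2R}\,Y(t/2)\leq\e^{-t\gamma/2R}Z(t/2).
\end{equation}

Let $w(E)=W(RE,\sigma)$ and $Z_*=\int_0^\infty\e^{-E}\nu(w(E))\,\dd E$. We claim that
\begin{equation}\label{eq:Zlim}
Z(t)/Z_*\to t^{-1/2},\qquad\forall t>0 .
\end{equation}
Fix $t$ and a small $\eps>0$. Within distance $\ell$ of a minimum point we have $u\leq\omega(\ell)$. Since $\ell\geq\eta^{-1/2}$, this gives $w(\eps)\geq\frac1\pi(\eps R/\eta-1)_+^{1/2}\to\infty$. Far along the sequence, Lemma \ref{lem:weyl} applies with $\tau=\sigma/t$ and $\beta=\eps R/t$, and yields
\[
(1-\eps)t^{-1/2}w(E-\eps)\leq\tfrac12N(RE/t,\sigma/t)\leq(1+\eps)t^{-1/2}w(E+\eps).
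\]
Using \eqref{eq:count}, \eqref{eq:RV} and $w(\eps)\to\infty$, we eventually have
\begin{align*}
N_\Sigma(RE/t,\sigma/t)&\leq(1+2\eps)t^{-1/2}\nu(w(E+\eps)),\qquad\forall E\geq0,\\
N_\Sigma(RE/t,\sigma/t)&\geq(1-2\eps)t^{-1/2}\nu(w(E-\eps)),\qquad\forall E\geq2\eps .
\end{align*}
Since $Z(t)=\int_0^\infty\e^{-E}N_\Sigma(RE/t,\sigma/t)\,\dd E$, it follows that
\[
(1-2\eps)\e^{-2\eps}\leq t^{1/2}Z(t)/Z_*\leq(1+2\eps)\e^{\eps}.
\]
This proves \eqref{eq:Zlim}.

By \eqref{eq:Z}--\eqref{eq:Zlim}, $F(t)/Z_*\to F_\infty(t)=t^{-1/2}/(1+t^2)$ for all $t>0$. A finite pointwise limit of Laplace transforms of positive measures on $[0,\infty)$ is again such a transform \cite[XIII.1, Theorem 2a]{Feller}. Hence $|F_\infty(t+i)|\leq F_\infty(t)$ for $t>0$. As $t\to0$, the left side is asymptotic to $1/(2t)$ and the right side to $t^{-1/2}$. This is a contradiction.
\end{proof}

The whole spectrum satisfies \eqref{eq:RV}, with a counting function that does not depend on $u$. Since $\inf_\ell(\ell^{-2}+\sigma\omega(\ell))=\sigma\xi_u(1/\sigma)$, we have already proved \eqref{eq:alltimes} with $\xi=\xi_u$ and an absolute constant.

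\medskip
\noindent\textbf{Distribution of a spectral family.}
If $u$ is constant, \eqref{eq:goal} is trivial. Otherwise part 2 follows from Lemmas \ref{lem:crit} and \ref{lem:gap} and the next result, applied to $\Sigma_f$.

\begin{lemma}\label{lem:RV}
If $u$ is continuous and not constant, every spectral family satisfies \eqref{eq:RV}.
\end{lemma}

\begin{proof}
An affine change of $u$ does not affect the $m_j$, so we assume $\int u=0$ and $\|u\|_\infty=1$. For $s\geq0$ and real $\tau$, let $\cE(s,\tau)$ be the solution $E\geq\min(\tau u)$ of $W(E,\tau)=s$. It is continuous, $1$-Lipschitz in $\tau$, and $\cE(s,0)=s^2$. Lemma \ref{lem:weyl} with $\ell=J^{-1/2}$ gives $N(J^2E,J^2\tau)/2J\to W(E,\tau)$ as $J\to\infty$. So, for fixed $\tau$, the eigenvalues of $L_{J^2\tau}$ in group $j$ are
\begin{equation}\label{eq:semicl}
J^2\big(\cE(j/J,\tau)+o(1)\big),\qquad\text{uniformly for bounded }j/J .
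\end{equation}
For complex $\lambda,\tau$ with $|\lambda|>|\tau|$, let
\[
Q(\lambda,\tau)=\lambda\Big(\frac1{2\pi}\int_\T\sqrt{1-\tau u/\lambda}\,\dd y\Big)^2 .
\]
For real $\tau$ and $\lambda>|\tau|$ we have $Q=W^2$. As $\tau/\lambda\to0$, we have $Q=\lambda-c_u\tau^2/\lambda+O(\tau^3/\lambda^2)$, where $c_u=\|u\|^2/8\pi>0$. Hence
\begin{equation}\label{eq:expand}
\cE(s,\tau)=s^2+c_u\tau^2s^{-2}+O(|\tau|^3s^{-4})\qquad\text{as }\tau/s^2\to0 .
\end{equation}
Fix $K\geq2$ so large that $\cE(s,\pm1)\geq s^2+c_u/2s^2$ for $s\geq K$, and that on $|\lambda|\geq K|\tau|$ the map $Q(\cdot,\tau)$ is injective, with $|Q-\lambda|\leq|\tau|$ and $|\de_\lambda Q|\leq2$.

\medskip
\noindent\emph{Step 1: growth of $\nu$.}
Add the identities \eqref{eq:trace} for $\tau_0=\pm J^2$, and drop the integrals. Use $\varphi(a+\tau_0b)+\varphi(a-\tau_0b)\geq2\varphi(a)$, and let $\tau_1\to0$. We obtain
\[
\sum_\pm\sum_{E\in\Sigma(\pm J^2)}\varphi(E)\geq2\sum_jm_j\varphi(j^2).
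\]
By approximation this holds for $\varphi(E)=((S^2+1)J^2-E)_+$, with $S>K$ fixed. Let $E$ belong to group $j$. For large $J$, \eqref{eq:semicl} and $|E-j^2|\leq J^2$ give
\[
\varphi(E)-\varphi(j^2)\leq
\begin{cases}
J^2,& j\leq KJ,\\
-c_uJ^4/4j^2,& KJ<j\leq SJ,\\
0,& j>SJ .
\end{cases}
\]
In the last case, $E\geq j^2$ if $j\leq(S+1)J$, and both terms vanish otherwise. After renaming $J$ and $S$, we get a constant $C_2$ such that, for every $S>1$ and all $J\geq J_0(S)$,
\begin{equation}\label{eq:tail}
\sum_{J<j\leq SJ}m_j(J/j)^2\leq C_2\,\nu(J).
\end{equation}
With $S=2$ this is a doubling bound. Thus $\nu(sJ)\leq C(1+s)^C\nu(J)$ for all $s\geq0$ and all large $J$.

\medskip
\noindent\emph{Step 2: limit measures.}
Let $\Theta_J$ be the measure with mass $m_j/\nu(J)$ at each point $j/J$. By Step 1, every sequence $J\to\infty$ has a subsequence along which $\Theta_J$ converges vaguely to a measure $\Theta$ on $[0,\infty)$, and $\int(1+s^2)^{-1}\dd\Theta<\infty$. Since $\Theta_J([0,1])=1$, it suffices to prove that $\Theta$ is a multiple of Lebesgue measure.

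For $t>0$, the function $g_J(t,\tau)=\nu(J)^{-1}\sum_{\lambda\in\Sigma(J^2\tau)}\e^{-t\lambda/J^2}$ is entire in $\tau$. Formula \eqref{eq:trace} with $\tau_0=0$, together with $|b|\leq1$, gives $|g_J(t,\tau)|\leq\e^{t|\tau|}g_J(t,0)$. For real $\tau$, \eqref{eq:semicl} and Step 1 give
\[
g_J(t,\tau)\to g(t,\tau)=\int\e^{-t\cE(s,\tau)}\,\dd\Theta(s).
\]
By Vitali's theorem, $g(t,\cdot)$ extends to an entire function with $|g(t,\tau)|\leq\e^{t|\tau|}g(t,0)$.

The part of the integral over $s>0$ is differentiable at $\tau=0$, by \eqref{eq:expand} and dominated convergence. On the other hand, $\cE(0,\tau)=\min(\tau u)$ has a corner there. Hence $\Theta(\{0\})=0$.

For real $\tau$ and $\lambda\notin[\min(\tau u),\infty)$, put
\[
h(\lambda,\tau)=\int\frac{\dd\Theta(s)}{\cE(s,\tau)-\lambda}.
\]
For $\lambda<0$, the formula $h=\int_0^\infty\e^{t\lambda}g(t,\tau)\dd t$ continues $h$ holomorphically to $|\tau|<|\lambda|$. It also shows that $|h(\lambda,\tau)|\leq h(\lambda/2,0)$ for $|\tau|\leq|\lambda|/2$.

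\medskip
\noindent\emph{Step 3: an identity for $h$.}
We show that the function
\[
D(\lambda,\tau)=h(\lambda,\tau)-\de_\lambda Q(\lambda,\tau)\,h(Q(\lambda,\tau),0)
\]
vanishes. For $\lambda<0$ it is holomorphic in $|\tau|\leq|\lambda|/K$, and
\begin{equation}\label{eq:Dsmall}
\sup_{|\tau|\leq|\lambda|/K}|D(\lambda,\tau)|\leq3h(\lambda/2,0)\to0\qquad\text{as }\lambda\to-\infty .
\end{equation}
For real $\tau\neq0$ we have $D=\int D_s\,\dd\Theta(s)$, where
\[
D_s=\frac1{\cE(s,\tau)-\lambda}-\frac{\de_\lambda Q}{s^2-Q}.
\]
We claim that $D_s$ is holomorphic on $|\lambda|\geq(K+6)|\tau|$, vanishes at infinity, and is $O(1/(s^2+|\tau|))$ there. By scaling, take $|\tau|=1$. Suppose that one denominator vanishes at a point with $|\lambda|\geq K+2$. Then $\cE\geq K$ and $Q(\cE,\tau)=s^2$. By injectivity, both denominators have a simple zero at that point, and the residues cancel. Next, on one of the circles $|\lambda|=K+2$ and $|\lambda|=K+6$ we have $|s^2-\lambda|\geq2$. There both denominators have modulus at least $|s^2-\lambda|/2\gtrsim1+s^2$. The maximum principle proves the claim.

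Thus, for real $\tau$ and large $|\lambda|$, we have $D=\sum_{k\geq1}c_k(\tau)\lambda^{-k}$, with $c_k(0)=0$. Since $\Theta(\{0\})=0$,
\begin{equation}\label{eq:ck}
|c_k(\tau)|\leq C_k|\tau|^k\int\frac{\dd\Theta(s)}{s^2+|\tau|}=o(|\tau|^{k-1})\qquad\text{as }\tau\to0 .
\end{equation}
Suppose that $c_1,\dots,c_{k-1}$ vanish identically. Then $c_k(\tau)=\lim_{\lambda\to-\infty}\lambda^kD(\lambda,\tau)$. By \eqref{eq:Dsmall} and Cauchy's estimates, $\lambda^kD(\lambda,\tau)$ differs by $o(1)$, for each fixed $\tau$, from its Taylor polynomial of degree $k-1$ at $\tau=0$. So $c_k$ is a polynomial of degree at most $k-1$, and \eqref{eq:ck} forces $c_k=0$. By induction, $D=0$.

\medskip
\noindent\emph{Step 4: conclusion.}
Fix $\tau>0$. The formula $Q=-\big(\frac1{2\pi}\int\sqrt{\tau u-\lambda}\,\dd y\big)^2$ continues $Q$ to $\lambda\in\CC\setminus[\tau\min u,\infty)$, with values outside $[0,\infty)$. The identity $D=0$ persists on this domain. Integrating it in $\lambda$ from a point far to the left on the real axis, and taking imaginary parts, we get
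\[
\int\arg(\cE(s,\tau)-\lambda)\,\dd\Theta(s)=\int\arg(s^2-Q(\lambda,\tau))\,\dd\Theta(s).
\]
Let $\lambda$ tend vertically from above to $E\in(\tau\min u,\tau\max u)$. Then $Q\to(x_1+ix_2)^2$, with $x_1=W(E,\tau)>0$ and $x_2=W(-E,-\tau)>0$. Dominated convergence gives
\[
\Theta([0,x_1))+\tfrac12\Theta(\{x_1\})=-\frac1\pi\int\arg\big(s^2-(x_1+ix_2)^2\big)\,\dd\Theta(s).
\]
As $E$ varies, $x_2/x_1$ takes every positive value. By homogeneity in $(E,\tau)$, the identity holds for all $x_1,x_2>0$. Its right side is harmonic in $(x_1,x_2)$, so its left side is affine in $x_1$. Together with $\Theta(\{0\})=0$, this shows that $\Theta$ is a multiple of Lebesgue measure.
\end{proof}

This completes the proof of part 2, and with it the case $n=2$ of part 1.

\subsection{Circular flows}
This case is simpler, because Symanzik's scaling argument \cite{Simon} applies. Fix $k\geq1$, and work in the subspace of $L^2(\R^2)$ of functions of the form $f(r)\e^{ik\theta}$. Let $L_\tau=-\Delta+\tau r^q$, defined by its quadratic form for $\tau$ in the sector $-\pi/4<\arg\tau<3\pi/4$. After multiplication by $\e^{-i\pi/4}$, these forms are closed and sectorial, and they have a common domain that is compactly embedded in $L^2$. So $L_\tau$ is a holomorphic family with compact resolvent \cite[VII.4]{Kato}. The $k$-th angular mode of \eqref{eq:circ} evolves by $\exp(-\kappa tL_{ik/\kappa})$.

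Let $\widetilde L_\tau=\tau^{-2/(q+2)}L_\tau$. For $c>0$, a dilation makes $\widetilde L_{c\tau}$ unitarily equivalent to $\widetilde L_\tau$. The symmetric functions of a cluster of eigenvalues of $\widetilde L_\tau$ are locally holomorphic and constant along rays, hence locally constant. For each eigenvalue $E>0$ of $L_1$, the set of $\tau$ for which $E$ is an eigenvalue of $\widetilde L_\tau$ is therefore open. It is also closed, so it is the whole sector, and the Riesz projection $P_E(\tau)$ is holomorphic there. In particular, $\kappa L_{ik/\kappa}$ has an eigenvalue with real part
\[
E\,k^{\frac2{q+2}}\cos\Big(\frac\pi{q+2}\Big)\,\kappa^{\frac q{q+2}}.
\]
The real part of an eigenfunction gives \eqref{eq:alltimes}.

Now let $f$ be a nonzero angular mode of $\rho_0\in H$, with $k\geq1$. Since $L_1$ is self-adjoint, $P_E(1)f\neq0$ for some $E$. The zeros of $P_E(\tau)f$ do not accumulate in the sector. So \eqref{eq:visible} gives \eqref{eq:alldata}, with $\mathcal K=\{\kappa:P_E(ik/\kappa)f=0\}$. The proof of Theorem \ref{thm:main} is complete.

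\begin{remark}\label{rem:exc}
The set $\mathcal K$ cannot in general be taken finite. Let $q=2$ and $k=1$. By Mehler's formula, $\e^{-tL_i}$ is compact for $t>0$. So for each $m\geq1$ there is a finite-dimensional space $V_m$ such that $\|\e^{-tL_i}f\|=O(\e^{-mt})$ for $f\perp V_m$. We have $\kappa L_{i/\kappa}=\kappa^{1/2}U_\kappa L_iU_\kappa^{-1}$, where the unitary dilations $U_\kappa$ tend weakly to $0$ as $\kappa\to0$.

Fix a unit vector $f_0$. Choose $\kappa_m\downarrow0$ inductively so that the cosine of the angle between $U_{\kappa_m}V_m$ and the span of $f_0,U_{\kappa_1}V_1,\dots,U_{\kappa_{m-1}}V_{m-1}$ is at most $2^{-m}$. Then $f_0$ has distance at least $\prod_m(1-4^{-m})^{1/2}>0$ from the span of all the $U_{\kappa_m}V_m$. Hence some $f\neq0$ is orthogonal to all these spaces. The solution with datum $\Re f$ and diffusivity $\kappa_m$ is $O(\e^{-m\kappa_m^{1/2}t})$. Whatever the constant $C$, \eqref{eq:alldata} fails at $\kappa_m$ for all $m>C$.
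\end{remark}

\end{document}
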